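\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Par}{\mathcal{P}}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Odd rank, two-color partitions and Euler's recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short combinatorial proof of the theorem of Andrews
and Kumar that partitions with positive odd rank are equinumerous with certain
two-color partitions whose smallest part is even. Their representation of the
third order mock theta function $f_3(q)$ follows at once. The proof uses Euler's
recurrence for partitions of $n$ into $k$ parts and one exchange of two parts.
It needs no summation or transformation formula, and it also yields a refinement
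by the number of parts.
\end{abstract}

\maketitle

\section{Introduction}

Andrews, Dixit and Yee \cite{ady} showed that the third order mock theta
functions $\omega_3(q)$ and $\nu_3(-q)$ count partitions in which the odd parts
are bounded in terms of the smallest part. Andrews and Kumar \cite{ak} later
found a result of the same kind for
\begin{equation*}
f_3(q):=\sum_{n=0}^\infty\frac{q^{n^2}}{(-q;q)_n^2}.
\end{equation*}
Here $(A;q)_N:=\prod_{j=0}^{N-1}(1-Aq^j)$ for $0\leq N\leq\infty$.

\begin{theorem}[{\cite[Theorem 1.1]{ak}}]\label{representation}
For $|q|<1$,
\begin{equation}\label{ak identity}
f_3(q)=\frac{1}{(q;q)_\infty}
-4\sum_{m=1}^\infty\frac{q^{2m}}{(q^{2m};q^2)_{m+1}(q^{2m+1};q)_\infty}.
\end{equation}
\end{theorem}

This identity is equivalent to a statement about Dyson's rank \cite{dyson}, the
largest part of a partition minus its number of parts. Write $N_o^+(n)$ for the
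number of partitions of $n$ whose rank is positive and odd. Write $G(n)$ for the
number of partitions of $n$ into blue and red parts such that the smallest part
is an even number $2m$ and every red part is an even number in $(2m,4m]$.

\begin{theorem}[{\cite[Theorem 1.2]{ak}}]\label{main}
We have $N_o^+(n)=G(n)$ for every $n\geq1$.
\end{theorem}

The proof in \cite{ak}, which is the only one we know of, is analytic. It
combines a four-parameter identity of Andrews \cite[Theorem 1]{andrews81},
Heine's transformation, Ramanujan's ${}_1\psi_1$ summation and two identities for
mock theta functions \cite[Entries 2.3.1 and 2.3.9]{ab}. Andrews and Kumar close
their paper by asking for a bijection.

We prove both theorems by counting, with the help of the following statistic.
Given a nonempty partition $\lambda$, group its equal parts two by two as far as
possible. This divides $\lambda$ into \emph{blocks}, which are \emph{pairs}
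$j+j$, of size $2j$, and \emph{singles} $j$, of size $j$. Pairs may repeat, but
singles may not. Define
\begin{equation*}
\sigma(\lambda):=\text{the least size of a block of }\lambda.
\end{equation*}
For example, $5+(3+3)+3+(2+2)$ has $\sigma=3$, while $5+(3+3)+(2+2)$ has
$\sigma=4$. Grouping parts in this way is the first step of Glaisher's bijection
\cite{glaisher}. Andrews and Ghosh Dastidar \cite{agd} have recently built
other statistics on the same grouping.

Everything rests on the next result.

\begin{theorem}\label{block theorem}
Let $1\leq k\leq n$. Among the partitions of $n$ into exactly $k$ parts, those
with odd rank are as numerous as those with even $\sigma$.
\end{theorem}

For example, the five partitions of $8$ into three parts give
\begin{equation*}
\begin{array}{c|ccccc}
 & 6+1+1 & 5+2+1 & 4+3+1 & 4+2+2 & 3+3+2\\ \hline
\rank & 3 & 2 & 1 & 1 & 0\\
\sigma & 2 & 1 & 1 & 4 & 2
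\end{array}
\end{equation*}
so three of them have odd rank and three have even $\sigma$.

Since Theorem \ref{block theorem} keeps track of the number of parts, it also
puts a free parameter into \eqref{ak identity}.

\begin{corollary}\label{parameter}
As formal power series in $z$ and $q$,
\begin{equation*}
\sum_{n=0}^\infty\frac{z^nq^{n^2}}{(-q;q)_n(-zq;q)_n}
=\frac{1}{(zq;q)_\infty}
-2z(1+z)\sum_{m=1}^\infty
\frac{q^{2m}}{(z^2q^{2m};q^2)_{m+1}(zq^{2m+1};q)_\infty}.
\end{equation*}
\end{corollary}

The series on the left is the generalization of $f_3(q)$ introduced by Andrews
\cite{andrews66} and studied combinatorially by Chen, Ji and Liu \cite{cjl}.
The paper \cite{ak} also contains an identity of spt type and a companion result
with odd smallest part. We neither use nor reprove these.

Section \ref{pre} recalls two classical facts. Theorem \ref{block theorem} is
proved in Section \ref{blocks}, and Theorem \ref{main} in Section
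\ref{two-color}. In Section \ref{mock} we deduce Theorem \ref{representation}
and Corollary \ref{parameter}. Section \ref{remarks} returns to the question of
a bijection.

\section{Preliminaries}\label{pre}

Let $\Par(n,k)$ be the set of partitions of $n$ into exactly $k$ parts, taken to
be empty unless $1\leq k\leq n$. For $\lambda\in\Par(n,k)$ with $n\geq2$, form
$E\lambda$ by deleting one part $1$ if there is such a part, and by subtracting
$1$ from every part otherwise. This gives the bijection
\begin{equation}\label{euler}
E\colon\Par(n,k)\longrightarrow\Par(n-1,k-1)\sqcup\Par(n-k,k)
\end{equation}
behind Euler's recurrence. The rank goes up by $1$ in the first case and down by
$1$ in the second. Thus \emph{$E$ always changes the parity of the rank}.

To pass to $f_3(q)$ we need the usual Durfee square decomposition. Let
$|\lambda|$ and $\ell(\lambda)$ be the sum and the number of the parts of
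$\lambda$. If the Durfee square of $\lambda$ has side $d$, then the columns to
its right and the rows below it form two arbitrary partitions into parts at most
$d$. If there are $a$ such columns and $b$ such rows, then $\rank(\lambda)=a-b$
and $\ell(\lambda)=d+b$. Giving the empty partition rank $0$, we obtain
\begin{equation}\label{durfee}
\sum_{\lambda}(-1)^{\rank(\lambda)}z^{\ell(\lambda)}q^{|\lambda|}
=\sum_{d=0}^\infty\frac{z^dq^{d^2}}{(-q;q)_d(-zq;q)_d}.
\end{equation}

\section{The rank and the smallest block}\label{blocks}

The map $E$ changes the parity of $\sigma$ as well, apart from two families of
exceptions that can be matched with each other. Call a partition
\emph{exceptional} if it has one of the forms
\begin{equation}\label{exceptional}
\text{(I)}\quad\mu+(2j-1)+1,\qquad\qquad\text{(II)}\quad\mu+j+j,
\end{equation}
where $j\geq2$ and $\mu$ is a possibly empty partition whose blocks all have
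size at least $2j$. In form (I), the two smallest blocks are the singles $1$ and
$2j-1$, and $\sigma=1$. In form (II), the pair $j+j$ is a smallest block, and
$\sigma=2j$. Hence an exceptional partition determines its form, $j$ and $\mu$.

Let $\tau$ exchange the two partitions in \eqref{exceptional} for each $j$ and
$\mu$, and fix all other partitions. Then $\tau$ is an involution of
$\Par(n,k)$, and it changes the parity of $\sigma$ on every exceptional
partition.

\begin{lemma}\label{parity lemma}
If $n\geq2$ and $\lambda\in\Par(n,k)$, then $\sigma(E\tau\lambda)$ and
$\sigma(\lambda)$ have opposite parity.
\end{lemma}

\begin{proof}
It is enough to show that $\sigma(E\lambda)\equiv\sigma(\lambda)\pmod 2$ exactly
when $\lambda$ is exceptional. For then exactly one of the two steps
$\lambda\mapsto\tau\lambda\mapsto E\tau\lambda$ changes the parity of $\sigma$.
There are three cases.

\emph{The part $1$ occurs an odd number of times.} Then $\sigma(\lambda)=1$, and
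$E$ removes the single $1$ and keeps the other blocks. So $\sigma(E\lambda)$ is
odd exactly when the smallest remaining block is a single $2j-1\geq3$, that is,
when $\lambda$ has form (I).

\emph{The part $1$ occurs a positive even number of times.} Then $\lambda$ is
not exceptional, $\sigma(\lambda)=2$ and $\sigma(E\lambda)=1$.

\emph{The part $1$ does not occur.} Then $E$ lowers the size of each single by
$1$ and the size of each pair by $2$. If some pair has size $\sigma(\lambda)$,
that is, if $\lambda$ has form (II), then
$\sigma(E\lambda)=\sigma(\lambda)-2$. Otherwise
$\sigma(E\lambda)=\sigma(\lambda)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{block theorem}]
We use induction on $n$. The only partition of $1$ has rank $0$ and $\sigma=1$.
Let $n\geq2$, and let $\mathcal U$ be the union on the right of \eqref{euler}.
The bijection $E$ matches the members of $\Par(n,k)$ with odd rank to the
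members of $\mathcal U$ with even rank. By Lemma \ref{parity lemma}, the
bijection $E\tau$ matches the members of $\Par(n,k)$ with even $\sigma$ to the
members of $\mathcal U$ with odd $\sigma$. These two subsets of $\mathcal U$
have the same size, because their complements do by the induction hypothesis.
\end{proof}

\section{Odd rank and two-color partitions}\label{two-color}

\begin{lemma}\label{color lemma}
Exactly $2G(n)$ partitions of $n$ have even $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $\sigma(\lambda)=2m$. Turn each block of size $2m$ into a blue part
$2m$, and each pair of size in $(2m,4m]$ into a red part of that size. What
remains are the singles of size greater than $2m$ and the pairs of size greater
than $4m$. Together these make up exactly the parts of $\lambda$ greater than
$2m$. Keep these parts and color them blue. The result is counted by $G(n)$ and
has smallest part $2m$.

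Conversely, take a partition counted by $G(n)$ whose smallest part $2m$ occurs
$t$ times. To undo the construction, we must split each red part into a pair and
keep the blue parts greater than $2m$. We must also supply $t$ blocks of size
$2m$. These are either $t$ pairs $m+m$, or $t-1$ such pairs and the single $2m$.
So the map is two-to-one and onto.
\end{proof}

For example, $4_r+2_b+2_b$ comes from $(2+2)+(1+1)+(1+1)$ and from
$(2+2)+2+(1+1)$.

\begin{proof}[Proof of Theorem \ref{main}]
Conjugation changes the sign of the rank, so $n$ has $2N_o^+(n)$ partitions with
odd rank. By Theorem \ref{block theorem}, summed over $k$, and Lemma
\ref{color lemma}, this number is $2G(n)$.
\end{proof}

\section{The mock theta function \texorpdfstring{$f_3(q)$}{f3(q)}}\label{mock}

\begin{proof}[Proof of Theorem \ref{representation}]
Setting $z=1$ in \eqref{durfee} and using Theorem \ref{main}, we find that
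\begin{equation*}
f_3(q)=\frac{1}{(q;q)_\infty}-4\sum_{n=1}^\infty N_o^+(n)q^n
=\frac{1}{(q;q)_\infty}-4\sum_{n=1}^\infty G(n)q^n.
\end{equation*}
Listing the smallest parts, the red parts and the larger blue parts gives
\begin{equation*}
\sum_{n=1}^\infty G(n)q^n=\sum_{m=1}^\infty\frac{q^{2m}}{1-q^{2m}}\cdot
\frac{1}{(q^{2m+2};q^2)_m}\cdot\frac{1}{(q^{2m+1};q)_\infty},
\end{equation*}
which is the sum in \eqref{ak identity}. All these series converge absolutely
for $|q|<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{parameter}]
By \eqref{durfee} and Theorem \ref{block theorem}, the left-hand side equals
\begin{equation*}
\frac{1}{(zq;q)_\infty}
-2\sum_{m=1}^\infty\ \sum_{\sigma(\lambda)=2m}z^{\ell(\lambda)}q^{|\lambda|}.
\end{equation*}
Dividing $\lambda$ into three portions as in the proof of Lemma
\ref{color lemma} shows that the inner sum is
\begin{equation*}
\frac{(z+z^2)q^{2m}}{1-z^2q^{2m}}\cdot\frac{1}{(z^2q^{2m+2};q^2)_m}
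\cdot\frac{1}{(zq^{2m+1};q)_\infty}.\qedhere
\end{equation*}
\end{proof}

\section{Concluding Remarks}\label{remarks}

The induction in Section \ref{blocks} describes an explicit bijection. Apply $E$
to $\lambda$ until the partition $1$ is reached, recording which of the two
operations was used at each step. Then start from $1$ and perform the inverse
operations in reverse order, applying $\tau$ after each. This is a bijection of
$\Par(n,k)$ that takes odd rank to even $\sigma$. For instance, $4+2+2$ descends
through $3+1+1$, $3+1$, $3$ and $2$ to $1$, and the ascent is
\begin{equation*}
1\to2\to3\to3+1\overset{\tau}{\to}2+2\to2+2+1\to3+3+2.
\end{equation*}
Following this bijection by the map of Lemma \ref{color lemma}, we get a
two-to-one map $\Psi$ from the partitions of $n$ with odd rank onto those
counted by $G(n)$.

The standard device of alternating along cycles turns $\Psi$ into a bijection
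between the two sets in Theorem \ref{main}. For each $\lambda$ with odd rank,
draw an edge labeled $\lambda$ from $\Psi(\lambda)$ to whichever of $\lambda$
and its conjugate has positive rank. In the resulting bipartite multigraph every
vertex has degree two, so the components are cycles of even length. In each
cycle keep every second edge, starting with the one whose label is
lexicographically largest. The edges kept form a bijection, as Andrews and Kumar
requested. This last step involves an arbitrary convention, and we do not know
a direct rule that avoids it.

\end{document}
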